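\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\scA}{\mathscr{A}}
\newcommand{\scX}{\mathscr{X}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[The local limit theorem on chambers]{An elementary proof of the local limit theorem on the chambers of $\tilde{A}_2$ buildings}
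\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Parkinson and Schapira proved a local limit theorem for the simple random walk on the chambers of a thick locally finite $\tilde A_2$ building by computing the Plancherel measure of its Hecke algebra. We give a short self-contained proof that avoids this computation. Counting in the vertex links, together with a reflection principle, gives an exact formula for the probability of returning to the star of a vertex. One inequality, derived from a positive eigenfunction, then passes from the star to an arbitrary chamber. The relative error improves from $O(n^{-1/2})$ to $O(n^{-1})$, and we correct a normalising factor in the original statement.
\end{abstract}

\maketitle

\section*{Introduction}

The usual way to prove a local limit theorem on a symmetric space or an affine building is to write the transition probability as an integral against a Plancherel measure, and to estimate the integral near the top of the spectrum. Bougerol \cite{Bou} did this for semisimple Lie groups. On the vertices of affine buildings, where the averaging operators commute, it was done in increasing generality in \cite{Saw,LV,CW,P1}. On the chambers these operators do not commute, and the Plancherel measure is much harder to find. Parkinson and Schapira \cite{PS} computed it in type $\tilde A_2$, following Opdam \cite{O1,O2}, and deduced a local limit theorem. We prove their theorem here by elementary means.

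An $\tilde A_2$ building is a union of planes tiled by equilateral triangles. The triangles are its \emph{chambers}, and each edge lies in $q+1$ of them. The simple random walk moves from a chamber to one of the $3q$ other chambers sharing an edge with it, chosen uniformly. The theorem says that its $n$-step transition probabilities satisfy
\[
p^{(n)}(c,d)=\kappa\,C_w\,\la_1^n\,n^{-4}\bigl(1+O(n^{-1})\bigr),
\]
where $w$ is the Weyl distance from $c$ to $d$ and the constants are explicit (Theorem~\ref{thm:llt}). This is \cite[Theorem~3.7]{PS} with a smaller error term and one correction. The formula printed there has an extra factor $q^{-2\ell(w)}$, which comes from a slip in normalisation and makes it false for $c\ne d$ (Remark~\ref{rem:factor}).

The proof has two steps. First we find the probability that the walk is in the \emph{star} of a vertex, that is, in some chamber containing that vertex. The vertex--chamber incidence matrix carries the adjacency operator on vertices to a quadratic polynomial in the transition operator $P$. So this probability is obtained from the walk on vertices by solving a quadratic equation. Second, we prove the inequality
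\[
|\langle Af,f\rangle|\le K\,\|f\|\,\|(\la_1-P)f\|
\]
for all $A$ in an explicit hyperplane of the Hecke algebra. It shows that any two transition probabilities are proportional up to a relative error $O(n^{-1})$, and it identifies $C_w$. The rest of the spectrum of $P$ never has to be described. In particular we need no Bernstein presentation, trace generating function, residue calculus or perturbation theory of eigenvalues. We do not recover the Plancherel Theorem of \cite{PS}.

Part~I sets up the notation, states the exact formula and derives the local limit theorem from it. Part~II proves the exact formula. Apart from the standard properties of buildings listed in Section~\ref{sect:buildings}, we quote only the Perron--Frobenius theorem and the spectral theorem.

Several ingredients have earlier sources. The only previous proof of the theorem that we know is that of \cite{PS}; see the survey \cite{P2}. The value of $\la_1$ goes back to Saloff-Coste and Woess \cite{SW}. Golubev and Parzanchevski \cite[Theorem~2.3]{GP} found the quadratic relation between vertex and chamber eigenvalues on quotients of the building of $PGL_3$, using representation theory. Our identity \eqref{eq:quadratic} is an operator form of their relation, proved by counting. Kang and Wang \cite{KW} derive a related identity for zeta functions from link data. Proposition~\ref{prop:vertex} is the known Plancherel formula on the vertices \cite{Mac,CM}. Our proof of it combines neighbour counts as in \cite{CW,Sch}, the Bethe ansatz as in \cite{vD}, and Macdonald's constant term argument. Lemma~\ref{lem:inequality} uses three classical devices: the ground state transform, comparison of Dirichlet forms along paths \cite{DS}, and a corrector as in periodic homogenisation. For ratio limit theorems in general see \cite{W}. The contribution of this paper is that lemma and the resulting reduction of the chamber problem to the vertices.

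\section*{Part I: The local limit theorem}

\section{Buildings and random walks}\label{sect:1}

\subsection{The Coxeter complex}

Let $\Sigma=\RR^3/\RR(1,1,1)$, and let $\ve_1,\ve_2,\ve_3$ be the images of the standard basis vectors. The \emph{walls} $\xi_j-\xi_k=m$ (with $j<k$ and $m\in\ZZ$) cut $\Sigma$ into triangles, called \emph{alcoves}. The \emph{lower side} of such a wall is $\xi_j-\xi_k<m$. The set of vertices is $\Lambda=\ZZ^3/\ZZ(1,1,1)$. A vertex $\mu$ has \emph{type} $\mu_1+\mu_2+\mu_3\pmod 3$, and its neighbours are the $\mu\pm\ve_j$. Put $\rho(\mu)=\mu_1-\mu_3$.

Let $a_0$ be the alcove with vertices $0,\ve_3,-\ve_1$, and let $s_i$ be the reflection in the edge of $a_0$ opposite its vertex of type $i$. The Coxeter group $W=\langle s_0,s_1,s_2\rangle$, with length function $\ell$, acts simply transitively on the alcoves. The subgroup $W_0=\langle s_1,s_2\rangle$ consists of the permutations of the coordinates; let $w_0=s_1s_2s_1$. Write $\theta(w)\in W_0$ for the linear part of $w\in W$, so that $\theta(s_0)=w_0$. We call $\theta(w)$ the \emph{direction} of the alcove $wa_0$.

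The \emph{height} of an alcove $a$ is $h(a)=\sum_{j<k}\lceil\xi_j-\xi_k\rceil$, for any $\xi$ in its interior. Of the two alcoves on an edge, the \emph{lower} one has height one less than the \emph{upper} one. Also
\[
h(\mu+ua_0)=2\rho(\mu)+\ell(u)\qquad\text{for $\mu\in\Lambda$ and $u\in W_0$.}
\]

The six alcoves $ua_0$ form a hexagon. Its corners are $\ve_3,-\ve_1,\ve_2,-\ve_3,\ve_1,-\ve_2$ in cyclic order, and the alcoves between consecutive corners have heights $0,1,2,3,2,1$. Two facts can be read off from this. For each corner $\nu$, the lower alcove on the edge $\{0,\nu\}$ has height $1+\rho(\nu)$. And $us_ia_0$ is lower than $ua_0$ exactly when $u\in\Omega_i$, where
\[
\Omega_0=\{1,s_1,s_2\},\qquad \Omega_1=\{s_1,s_2s_1,w_0\},\qquad \Omega_2=\{s_2,s_1s_2,w_0\}.
\]
(For $i=0$, note that the outer edges of the three lowest alcoves lie on the walls with $m=-1$, and the other three lie on the walls with $m=1$.)

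\subsection{Buildings}\label{sect:buildings}

Let $\scX$ be a thick locally finite building of type $\tilde A_2$, viewed as a simplicial complex with vertices of types $0,1,2$. Let $\cC$ be its set of chambers and $\delta:\cC\times\cC\to W$ its Weyl distance, so that $\delta(d,c)=\delta(c,d)^{-1}$. Every edge lies in $q+1$ chambers, for some $q\geq2$. Put $N=q^2+q+1$. We use the following standard facts \cite[Chapters~4 and~5]{AB}. All isomorphisms preserve types.
\begin{enumerate}
\item[\textbf{(F1)}] The link of a vertex is the incidence graph of a projective plane of order $q$. So a vertex has $N$ neighbours of each of the other two types and lies in $(q+1)N$ chambers. Two distinct vertices of the same type in a link have exactly one common neighbour in that link.
\item[\textbf{(F2)}] Let $c\in\cC$ and let $e$ be an edge with no vertex of type $i$. There is $w\in W$ with $\ell(ws_i)>\ell(w)$ such that one chamber $d\supset e$ has $\delta(c,d)=w$ and the other $q$ have $\delta(c,d)=ws_i$.
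\item[\textbf{(F3)}] Any two simplices lie in an \emph{apartment}, which is a copy of $\Sigma$. Any two apartments containing both simplices are isomorphic by a map fixing them.
\item[\textbf{(F4)}] For a chamber $c$ and an alcove $a=wa_0$, the map $d\mapsto w\delta(c,d)a_0$ comes from a type preserving simplicial map $r_{c,a}:\scX\to\Sigma$, the \emph{retraction centred at $c$}. On each apartment containing $c$ it is the isomorphism taking $c$ to $a$.
\end{enumerate}

\begin{defn}
A type preserving simplicial map $r:\scX\to\Sigma$ \emph{rises} at an edge $e$ if it sends one chamber on $e$ to the lower alcove on $r(e)$, and the other $q$ to the upper alcove.
\end{defn}

By (F2), $r_{c,a}$ rises at $e$ whenever $a$ is on the lower side of the wall containing $r_{c,a}(e)$.

\begin{lemma}\label{lem:star}
Suppose that $r$ rises at every edge containing the vertex $x$, and let $\mu=r(x)$. For $u\in W_0$, exactly $q^{\ell(u)}$ chambers containing $x$ are sent to $\mu+ua_0$. For $\nu=\pm\ve_j$, exactly $q^{1+\rho(\nu)}$ neighbours of $x$ are sent to $\mu+\nu$.
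\end{lemma}

\begin{proof}
If $m$ neighbours are sent to $\mu+\nu$, then $m$ chambers containing $x$ are sent to the lower alcove on $\{\mu,\mu+\nu\}$ and $qm$ to the upper one. So the numbers of chambers are proportional to $q^{\ell(u)}$. Their total is $(q+1)N=\sum_{u\in W_0}q^{\ell(u)}$, which proves the first claim. The second follows because the lower alcove has $\ell(u)=1+\rho(\nu)$.
\end{proof}

The next lemma constructs the familiar retraction centred at infinity.

\begin{lemma}\label{lem:infinity}
There is a surjective map $r:\scX\to\Sigma$ that rises at every edge.
\end{lemma}

\begin{proof}
Identify $\Sigma$ with an apartment, and put $a_k=a_0-k(\ve_1-\ve_3)$. The maps $r_{a_k,a_k}$ are simplicial and fix $\Sigma$, so each vertex has only finitely many images under them. Hence a subsequence converges pointwise. The limit rises at every edge, because each wall has $a_k$ on its lower side for large $k$.
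\end{proof}

\subsection{Random walks and the Hecke algebra}

All our matrices are real, with finitely many nonzero entries in each row and column, so they act on arbitrary functions. A star denotes the transpose. We write $\langle f,g\rangle=\sum_cf(c)g(c)$, and $\|\cdot\|$ for the $\ell^2$ norm and the corresponding operator norm.

For $w\in W$ let $A_w(c,d)=q^{-\ell(w)}$ if $\delta(c,d)=w$, and $A_w(c,d)=0$ otherwise. Write $A_i=A_{s_i}$. Then $A_w^*=A_{w^{-1}}$ and $A_i^2=q^{-1}+(1-q^{-1})A_i$, and (F2) gives $A_wA_i=A_{ws_i}$ when $\ell(ws_i)>\ell(w)$. So the $A_w$ are stochastic, and their real span $\scA$ is the algebra generated by $A_0,A_1,A_2$. It is the \emph{Hecke algebra} of $\scX$.

For $A\in\scA$ the number $\Tr(A)=A(c,c)$ does not depend on $c$. Since $\Tr(A_uA_w^*)$ is $q^{-\ell(w)}$ if $u=w$ and $0$ otherwise, we have, for $A,A'\in\scA$,
\begin{equation}\label{eq:trace}
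\Tr(AA')=\Tr(A'A),\qquad\text{and}\qquad A(c,d)=\Tr(AA_w^*)\quad\text{if $\delta(c,d)=w$}.
\end{equation}

The \emph{simple random walk} has transition matrix $P=\frac13(A_0+A_1+A_2)$, and $p^{(n)}(c,d)=P^n(c,d)$. We also use
\[
L=3+3qP\qquad\text{and}\qquad S=\sum_{u\in W_0}q^{\ell(u)}A_u.
\]
The entry $L(c,d)$ is the number of edges common to $c$ and $d$. So $L$ is a Gram matrix, and $P\geq-q^{-1}$ on $\ell^2(\cC)$. The entry $S(c,d)$ is $1$ if $c$ and $d$ have the same vertex of type $0$, and is $0$ otherwise. So if $o$ is the vertex of type $0$ of $c$, then
\begin{equation}\label{eq:S}
\Tr(P^nS)=\sum_{d\ni o}p^{(n)}(c,d).
\end{equation}

\subsection{A six-dimensional representation}\label{sect:rep}

Fix $r$ as in Lemma~\ref{lem:infinity}. For $\by\in\RR^{W_0}$ define $\psi_{\by}:\cC\to\RR$ by
\[
\psi_{\by}(c)=q^{-h(r(c))/2}\,\by_u,\qquad\text{where $u$ is the direction of $r(c)$.}
\]

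\begin{prop}\label{prop:rep}
There is a representation $\pi_1$ of $\scA$ on $\RR^{W_0}$ such that $A\psi_{\by}=\psi_{\pi_1(A)\by}$ and $\pi_1(A^*)=\pi_1(A)^*$. It is given by
\begin{equation}\label{eq:rep}
(\pi_1(A_i)\by)_u=q^{-1/2}\,\by_{u\theta(s_i)}+(1-q^{-1})\,1_{\Omega_i}(u)\,\by_u.
\end{equation}
Moreover $\pi_1(S)\by=\langle\bb,\by\rangle\bb$, where $\bb_u=q^{\ell(u)/2}$.
\end{prop}

\begin{proof}
Let $r(c)=wa_0$ and $u=\theta(w)$, and consider the $q$ chambers $d$ with $\delta(c,d)=s_i$. If $u\notin\Omega_i$, then $ws_ia_0$ is higher than $wa_0$, and all of them are sent to it. If $u\in\Omega_i$, then it is lower; one of them is sent to it and $q-1$ are sent to $wa_0$. In both cases $A_i\psi_{\by}(c)$ is $q^{-h(r(c))/2}$ times the right side of \eqref{eq:rep}. The map $\by\mapsto\psi_{\by}$ is injective and the matrices \eqref{eq:rep} are symmetric, so $\pi_1$ exists as stated.

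Let $\mu$ be the vertex of type $0$ of $r(c)$. Then $\psi_{\bb}(c)=q^{-\rho(\mu)}$, and Lemma~\ref{lem:star} gives $S\psi_{\by}(c)=q^{-\rho(\mu)}\langle\bb,\by\rangle$.
\end{proof}

In the basis ordered as $1,s_1,s_2,s_2s_1,s_1s_2,w_0$, the matrices \eqref{eq:rep} are exactly the matrices $\pi_t(A_i)$ of \cite[\S2.3]{PS} at $t=(1,1)$.

The $\theta(s_i)$ are the three transpositions. Each even $u\in W_0$ lies in one of the sets $\Omega_i$, and each odd $u$ lies in two. So $\pi_1(L)$ preserves the plane $\Pi$ with orthonormal basis $1_{\mathrm{even}}/\sqrt3$, $1_{\mathrm{odd}}/\sqrt3$, and acts on it by
\begin{equation}\label{eq:L0}
L_0=\begin{pmatrix}q+2&3\sqrt q\\3\sqrt q&2q+1\end{pmatrix},
\end{equation}
with eigenvalues $\frac12\bigl(3(q+1)\pm\sqrt{q^2+34q+1}\bigr)$. The larger eigenvalue has a positive eigenvector, and $\pi_1(P)$ is nonnegative and irreducible. By the Perron--Frobenius theorem,
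\begin{equation}\label{eq:lambda}
\la_1=\frac{3(q-1)+\sqrt{q^2+34q+1}}{6q}
\end{equation}
is the largest eigenvalue of $\pi_1(P)$ and is simple. Let $\bv\in\Pi$ be its positive unit eigenvector, and define
\begin{equation}\label{eq:constants}
\omega(A)=\langle\pi_1(A)\bv,\bv\rangle,\qquad C_w=\omega(A_w^*),\qquad\beta=\frac{2}{9\la_1\sqrt{q^2+34q+1}}.
\end{equation}
The constants $\la_1$, $C_w$ and $\beta$ are those of \cite{PS}. We have $C_w>0$ because $A_w^*\psi_{\bv}>0$, and $\omega(S)=\langle\bb,\bv\rangle^2>0$.

\section{The return formula}\label{sect:2}

Let $\TT^2$ be the torus of triples $z=(z_1,z_2,z_3)$ with $|z_j|=1$ and $z_1z_2z_3=1$. Write $1$ for its identity and $dz$ for its Haar probability measure. Put
\[
t=z_1+z_2+z_3,\qquad\qquad\bc(z)=\prod_{j<k}\frac{z_j-q^{-1}z_k}{z_j-z_k},
\]
\[
\la_\pm(z)=\frac{3(q-1)\pm\sqrt{q^2+10q+1+8q\re t}}{6q}.
\]
The radicand equals $(q-1)^2+4q|1+z_1+\bar z_2|^2$, which is positive. Hence $\la_\pm$ are smooth and distinct, and
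\begin{equation}\label{eq:max}
|\la_-(z)|<\la_+(z)\le\la_1,\qquad\text{with $\la_+(z)=\la_1$ only for $z=1$.}
\end{equation}

\begin{thm}\label{thm:return}
There are smooth real functions $\gamma_\pm$ on $\TT^2$, with $\gamma_\pm(\bar z)=\gamma_\pm(z)$ and $\gamma_+(1)=3\omega(S)$, such that for all $n\geq0$
\[
\Tr(P^nS)=\frac1{6q^3}\int_{\TT^2}\frac{\gamma_+(z)\la_+(z)^n+\gamma_-(z)\la_-(z)^n}{|\bc(z)|^2}\,dz.
\]
\end{thm}

The proof is in Section~\ref{sect:6}.

\section{The local limit theorem}\label{sect:3}

We begin with the asymptotics of the return probability \eqref{eq:S}.

\begin{lemma}\label{lem:laplace}
We have
\[
\Tr(P^nS)=\omega(S)\,\kappa\,\la_1^nn^{-4}\bigl(1+O(n^{-1})\bigr),\quad\text{where}\quad\kappa=\frac{q^3}{27\sqrt3\,\pi\beta^4(q-1)^6}.
\]
\end{lemma}

\begin{proof}
Near $1$ use the polar coordinates $z_j=e^{i\varphi_j}$, $\varphi_j=\frac23R\cos(\alpha+2\pi j/3)$. Then
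\[
dz=\frac{R\,dR\,d\alpha}{6\sqrt3\,\pi^2},\qquad\sum_j\varphi_j^2=\frac23R^2,\qquad\prod_{j<k}(\varphi_j-\varphi_k)^2=\frac4{27}R^6\sin^23\alpha.
\]
Thus $\re t=3-\frac13R^2+O(R^4)$ and $\la_+=\la_1(1-\beta R^2+O(R^4))$. Since $\gamma_+$ is even,
\[
\frac{\gamma_+(z)}{|\bc(z)|^2}=3\omega(S)\,\frac{q^6}{(q-1)^6}\cdot\frac4{27}R^6\sin^23\alpha\,\bigl(1+O(R^2)\bigr).
\]
On a small fixed disc $R\le\epsilon$ we have $(\la_+/\la_1)^n=e^{-n\beta R^2}+O(nR^4e^{-n\beta R^2/2})$. By \eqref{eq:max}, the rest of the torus and the term with $\la_-$ contribute an amount exponentially smaller than $\la_1^n$. The main term of the integral in Theorem~\ref{thm:return} is therefore
\[
3\omega(S)\,\frac{q^6\la_1^n}{(q-1)^6}\cdot\frac4{27}\cdot\frac1{6\sqrt3\,\pi^2}\int_0^{2\pi}\sin^23\alpha\,d\alpha\int_0^\infty R^7e^{-n\beta R^2}\,dR.
\]
The two integrals equal $\pi$ and $3(n\beta)^{-4}$, and division by $6q^3$ gives $\omega(S)\kappa\la_1^nn^{-4}$. The errors carry an extra factor $R^2$ or $nR^4$, so they are $O(\la_1^nn^{-5})$.
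\end{proof}

The next lemma takes the place of the Plancherel Theorem for $\scA$.

\begin{lemma}\label{lem:inequality}
We have $P\le\la_1$ on $\ell^2(\cC)$. If $A\in\scA$ and $\omega(A)=0$, then there is a constant $K$ such that for all finitely supported $f:\cC\to\RR$,
\[
|\langle Af,f\rangle|\le K\,\|f\|\,\|(\la_1-P)f\|.
\]
\end{lemma}

\begin{proof}
Let $\psi=\psi_{\bv}$, so that $\psi>0$ and $P\psi=\la_1\psi$. Write $f=g\psi$. Below, $K$ denotes various constants independent of $f$. For symmetric $T\in\scA$ and $\by\in\RR^{W_0}$, put
\[
\cD(T,\by)=\sum_{c,d}T(c,d)\,\psi(c)\psi_{\by}(d)\,\bigl(g(c)-g(d)\bigr)^2.
\]
Expanding the square gives
\begin{equation}\label{eq:expand}
\cD(T,\by)=\langle g^2\psi,T\psi_{\by}\rangle+\langle g^2\psi_{\by},T\psi\rangle-2\langle Tf,g\psi_{\by}\rangle.
\end{equation}
In particular $2\langle(\la_1-P)f,f\rangle=\cD(P,\bv)\geq0$, which proves the first claim.

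For fixed $T$ and $\by$ we have
\begin{equation}\label{eq:compare}
|\cD(T,\by)|\le K\,\cD(P,\bv)\le2K\,\|f\|\,\|(\la_1-P)f\|.
\end{equation}
Indeed, join each pair $c,d$ with $T(c,d)\ne0$ by a shortest path $c=c_0,\dots,c_m=d$ of adjacent chambers. These paths have bounded length. Also $|\psi_{\by}|\le K\psi$, and $\psi$ changes by a bounded factor between adjacent chambers. By Cauchy--Schwarz, the $(c,d)$ term of $\cD(T,\by)$ is at most
\[
K\sum_{k=1}^mP(c_{k-1},c_k)\,\psi(c_{k-1})\psi(c_k)\,\bigl(g(c_{k-1})-g(c_k)\bigr)^2
\]
in absolute value. Each adjacent pair lies on a bounded number of the paths, so summing gives \eqref{eq:compare}.

Now let $\omega(A)=0$. Replacing $A$ by $\frac12(A+A^*)$, we may assume that $A$ is symmetric. The vector $\pi_1(A)\bv$ is orthogonal to $\bv$, and $\la_1$ is simple. So $\pi_1(A)\bv=(\la_1-\pi_1(P))\by$ for some $\by$, that is, $A\psi=(\la_1-P)\psi_{\by}$. Two applications of \eqref{eq:expand} give
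\begin{align*}
\tfrac12\cD(A,\bv)&=\langle g^2\psi,A\psi\rangle-\langle Af,f\rangle,\\
\cD(\la_1-P,\by)&=\langle g^2\psi,A\psi\rangle-2\langle(\la_1-P)f,g\psi_{\by}\rangle.
\end{align*}
Subtracting,
\[
\langle Af,f\rangle=2\langle(\la_1-P)f,g\psi_{\by}\rangle+\cD(\la_1-P,\by)-\tfrac12\cD(A,\bv).
\]
The result follows from \eqref{eq:compare} and $\|g\psi_{\by}\|\le K\|f\|$.
\end{proof}

\begin{lemma}\label{lem:negligible}
If $A\in\scA$ and $\omega(A)=0$, then $\Tr(P^nA)=O(\la_1^nn^{-5})$.
\end{lemma}

\begin{proof}
Since $\omega(PA)=\la_1\omega(A)=0$, it suffices to treat $n=2m$. Fix a chamber $c$ and let $f_m=P^m1_c$. By \eqref{eq:S} and Lemma~\ref{lem:laplace},
\[
\|f_m\|^2=p^{(2m)}(c,c)\le\Tr(P^{2m}S)=O(\la_1^{2m}m^{-4}).
\]
The spectrum of $P$ lies in $[-q^{-1},\la_1]$, and $q^{-1}<\la_1$. Hence $\|(\la_1-P)P^k\|=O(\la_1^k/k)$ by the spectral theorem. Taking $k=\lfloor m/2\rfloor$, we get
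\[
\|(\la_1-P)f_m\|\le\|(\la_1-P)P^k\|\,\|f_{m-k}\|=O(\la_1^mm^{-3}).
\]
By \eqref{eq:trace}, $\Tr(P^{2m}A)=\Tr(P^mAP^m)=\langle Af_m,f_m\rangle$. This is $O(\la_1^{2m}m^{-5})$ by Lemma~\ref{lem:inequality}.
\end{proof}

\begin{thm}\label{thm:llt}
Let $\scX$ be a thick locally finite $\tilde A_2$ building with parameter $q$, and let $c,d$ be chambers with $\delta(c,d)=w$. As $n\to\infty$, the simple random walk satisfies
\[
p^{(n)}(c,d)=\frac{C_w\,q^3}{27\sqrt3\,\pi\beta^4(q-1)^6}\,\la_1^n\,n^{-4}\bigl(1+O(n^{-1})\bigr),
\]
with $\la_1$, $C_w$ and $\beta$ as in \eqref{eq:lambda} and \eqref{eq:constants}. The implied constant depends only on $q$ and $w$.
\end{thm}

\begin{proof}
The element $A_w^*-C_w\,\omega(S)^{-1}S$ lies in the kernel of $\omega$. By \eqref{eq:trace} and Lemma~\ref{lem:negligible},
\[
p^{(n)}(c,d)=\Tr(P^nA_w^*)=\frac{C_w}{\omega(S)}\Tr(P^nS)+O(\la_1^nn^{-5}).
\]
Now apply Lemma~\ref{lem:laplace}, and recall that $C_w>0$.
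\end{proof}

\begin{remark}\label{rem:factor}
Theorem~3.7 of the arXiv version of \cite{PS} has $q^{3-2\ell(w)}$ in place of $q^3$. The extra factor enters through the formula $p^{(n)}(c,d)=q^{-2\ell(w)}\Tr(P^nA_w^*)$ used there, whose correct form is \eqref{eq:trace}. For example, $\Tr(PA_i)=1/(3q)$ is already the one-step probability.

One can also see directly that the factor cannot be present. If $\delta(c,d_i)=s_i$, then $p^{(n+1)}(c,c)=\frac13\sum_ip^{(n)}(c,d_i)$, while $C_1=1$ and $\frac13\sum_iC_{s_i}=\la_1$. The printed formula would thus give $\la_1=q^{-2}\la_1$. The leading terms agree in every other respect.
\end{remark}

\section*{Part II: Harmonic analysis on the vertices}

It remains to prove Theorem~\ref{thm:return}. Nothing from Section~\ref{sect:3} is used.

\section{From chambers to vertices}\label{sect:4}

For vertices $x,y$ of $\scX$, let $X_\pm(x,y)=1$ if $y$ is a neighbour of $x$ with $\mathrm{type}(y)=\mathrm{type}(x)\pm1$, and $X_\pm(x,y)=0$ otherwise. Let $X=X_++X_-$. Let $B(c,x)=1$ if $x$ is a vertex of the chamber $c$, and $B(c,x)=0$ otherwise.

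\begin{lemma}\label{lem:counts}
The matrices $X_+$ and $X_-$ commute, and
\begin{align}
B^*B&=(q+1)(N+X),\label{eq:G0}\\
B^*LB&=(q+1)^2(2N+3X)+qN+X_+X_-,\label{eq:G1}\\
L^2B&=3(q+1)LB-B(2N-X).\label{eq:quadratic}
\end{align}
\end{lemma}

\begin{proof}
Equation \eqref{eq:G0} counts the chambers containing two given vertices. For the others, define three matrices of zeros and ones, with rows indexed by the edges $e$. Let $E(e,c)=1$ when $e\subset c$, let $H(e,x)=1$ when $x\in e$, and let $J(e,x)=1$ when $e\cup\{x\}$ is a chamber. Directly from the definitions,
\begin{gather*}
L=E^*E,\qquad EB=(q+1)H+J,\qquad E^*H=2B,\\
H^*H=2N+X,\qquad H^*J=J^*H=(q+1)X.
\end{gather*}

Let $x\ne y$ have the same type. Then $J^*J(x,y)$ counts the edges lying in the links of both. By (F1), each common neighbour of $x$ and $y$ belongs to exactly one such edge. Each such edge has one vertex of each of the other two types, so $J^*J$, $X_+X_-$ and $X_-X_+$ have the same $(x,y)$ entry. Their diagonal entries are $(q+1)N$, $N$ and $N$, and their remaining entries vanish. Hence
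\[
J^*J=qN+X_+X_-=qN+X_-X_+,
\]
and expanding $(EB)^*(EB)$ gives \eqref{eq:G1}.

Put $M=E^*J$, so that $LB=2(q+1)B+M$. The entry $LM(c,x)$ counts the triples $(e,d,e')$ such that $e$ is an edge of $c$, the chamber $d$ contains the edges $e$ and $e'$, and $e'\cup\{x\}$ is a chamber. The triples with $e'=e$ contribute $(q+1)M(c,x)$.

In the other triples write $e=\{x_1,x_2\}$ and $e'=\{x_1,y\}$. Here $(x_1,x_2)$ is an ordered pair of distinct vertices of $c$, and $y$ is a common neighbour of $x_2$ and $x$ in the link of $x_1$. Such a $y$ exists only if $x$ is a neighbour of $x_1$ with the same type as $x_2$. In that case there are $q+1$ choices if $x=x_2$, and one otherwise. Summing over the six ordered pairs gives
\[
LM=(q+1)M+BX+2qB.
\]
Substituting $M=LB-2(q+1)B$ yields \eqref{eq:quadratic}.
\end{proof}

\section{A reflection principle}\label{sect:5}

Fix a vertex $o$ of type $0$. Call $\mu\in\Lambda$ \emph{dominant} if $\mu_1\geq\mu_2\geq\mu_3$, and write $\nu^+$ for the dominant rearrangement of $\nu\in\Lambda$. For a vertex $x$ of $\scX$, choose an apartment containing $o$ and $x$, and an isomorphism $\iota$ of it with $\Sigma$ such that $\iota(o)=0$ and $\iota(x)$ is dominant. By (F3), the vertex $\sigma(x)=\iota(x)$ does not depend on these choices.

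Let $c=\iota^{-1}(a_0)$. By (F3) and (F4), $r_{c,a_0}(x)=\sigma(x)$, and $r_{c,a_0}(y)^+=\sigma(y)$ for every vertex $y$. Every wall through a dominant vertex has $a_0$ on its lower side, so Lemma~\ref{lem:star} applies to $r_{c,a_0}$ at $x$. Therefore, for any function $U$ on $\Lambda$,
\begin{equation}\label{eq:radial}
X_\pm(U\circ\sigma)(x)=\sum_{j=1}^3q^{1+\rho(\pm\ve_j)}\,U\bigl((\mu\pm\ve_j)^+\bigr),\qquad\text{where $\mu=\sigma(x)$.}
\end{equation}

\begin{prop}\label{prop:vertex}
For every polynomial $G$ in two variables,
\[
G(X_+,X_-)(o,o)=\frac{(q+1)N}{6q^3}\int_{\TT^2}\frac{G(qt,q\bar t\,)}{|\bc(z)|^2}\,dz.
\]
\end{prop}

\begin{proof}
Write $z^\nu=z_1^{\nu_1}z_2^{\nu_2}z_3^{\nu_3}$ for $\nu\in\Lambda$. For a continuous symmetric function $F$ on $\TT^2$ put
\[
U_F(\nu)=q^{-\rho(\nu)}\int_{\TT^2}\frac{F(z)z^\nu}{\bc(\bar z)}\,dz,\qquad\text{noting that}\quad\frac1{\bc(\bar z)}=\prod_{j<k}\frac{1-z_j/z_k}{1-q^{-1}z_j/z_k}.
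\]
Suppose that $\nu_{j+1}=\nu_j+1$, and let $\nu'=\nu+\ve_j-\ve_{j+1}$ be the result of swapping these two coordinates. Then $\rho(\nu')=\rho(\nu)+1$, so
\[
U_F(\nu)-U_F(\nu')=q^{-\rho(\nu)}\int_{\TT^2}F(z)z^\nu\,\frac{1-q^{-1}z_j/z_{j+1}}{\bc(\bar z)}\,dz.
\]
The integrand is $z^\nu-z^{\nu'}$ times a function symmetric in $z_j$ and $z_{j+1}$, so the integral vanishes. If $\mu$ is dominant, then $\mu\pm\ve_j$ is made dominant by at most two such swaps. Thus for $U=U_F$ we may drop the superscript $+$ in \eqref{eq:radial}, and we obtain
\[
X_+(U_F\circ\sigma)=U_{qtF}\circ\sigma,\qquad X_-(U_F\circ\sigma)=U_{q\bar tF}\circ\sigma.
\]

Expanding geometric series, $1/\bc(\bar z)$ is $1$ plus a uniformly convergent series of monomials $z^\nu$ with $\rho(\nu)>0$. Dominant vertices have $\rho\geq0$, so $U_1\circ\sigma=1_o$. Consequently, with $F=G(qt,q\bar t\,)$,
\[
G(X_+,X_-)(o,o)=U_F(0)=\int_{\TT^2}\frac{F(z)}{|\bc(z)|^2}\,\bc(z)\,dz.
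\]

Since $F/|\bc|^2$ is symmetric, we may replace the last factor by $\frac16\sum_{u\in W_0}\bc(uz)$. As a rational function of three independent variables, this sum is an antisymmetric cubic divided by $\prod_{j<k}(z_j-z_k)$, so it is constant. At $z=(q,1,q^{-1})$ only the term $u=1$ is nonzero, and it equals $(q+1)N/q^3$.
\end{proof}

\section{Proof of the return formula}\label{sect:6}

\begin{proof}[Proof of Theorem~\ref{thm:return}]
Multiply \eqref{eq:quadratic} on the left by $B^*L^n$. By Lemma~\ref{lem:counts} we get $B^*L^nB=G_n(X_+,X_-)$, where $G_0$ and $G_1$ are the polynomials in \eqref{eq:G0} and \eqref{eq:G1}, and the others are defined by a recurrence. For $\widehat G_n(z)=G_n(qt,q\bar t\,)$ the recurrence reads
\[
\widehat G_{n+2}=3(q+1)\widehat G_{n+1}-(2N-2q\re t)\,\widehat G_n.
\]
Its characteristic roots are the distinct numbers $3+3q\la_\pm(z)$. Hence
\begin{equation}\label{eq:solve}
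\widehat G_n=\gamma_+\,(3+3q\la_+)^n+\gamma_-\,(3+3q\la_-)^n,
\end{equation}
where $\gamma_\pm$ are determined by the cases $n=0,1$. They are smooth real functions of $\re t$ and $|t|^2$, so $\gamma_\pm(\bar z)=\gamma_\pm(z)$.

Now $P^n$ is a polynomial in $L=3+3qP$. So Proposition~\ref{prop:vertex} and linearity give
\[
(B^*P^nB)(o,o)=\frac{(q+1)N}{6q^3}\int_{\TT^2}\frac{\gamma_+\la_+^n+\gamma_-\la_-^n}{|\bc|^2}\,dz.
\]
The left side is $\sum_{c,d\ni o}p^{(n)}(c,d)$, which equals $(q+1)N\Tr(P^nS)$ by \eqref{eq:S}. This proves the formula.

Finally we compute $\gamma_+(1)$. Let $\bb'=(2q+1,\sqrt q\,(q+2))$, and let $L_0$ be as in \eqref{eq:L0}. Putting $X_\pm=3q$ in \eqref{eq:G0} and \eqref{eq:G1} gives
\begin{align*}
\widehat G_0(1)&=(q+1)(q^2+7q+1)=\langle\bb',\bb'\rangle,\\
\widehat G_1(1)&=(q+2)(2q+1)(q^2+10q+1)=\langle L_0\bb',\bb'\rangle.
\end{align*}
The eigenvalues of $L_0$ are $3+3q\la_\pm(1)$. Comparing with \eqref{eq:solve} for $n=0,1$, we find $\gamma_+(1)=\langle\bb',\bv'\rangle^2$, where $\bv'$ is the positive unit eigenvector of $L_0$. In the orthonormal basis of $\Pi$ from Section~\ref{sect:rep}, the vector $\bv$ has coordinates $\bv'$, and the orthogonal projection of $\bb$ has coordinates $\bb'/\sqrt3$. Therefore $\gamma_+(1)=3\langle\bb,\bv\rangle^2=3\omega(S)$.
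\end{proof}

\end{document}
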